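# Optimal Grids and Hardness for Polygonal Representations of Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan, Gansner, Hu, Kaufmann and Kobourov showed that every planar graph can be represented by touching convex hexagons on an $O(n)\times O(n)$ grid, without holes if the graph is a triangulation, and that six sides are sometimes necessary. We sharpen both halves of this result. Every 3-connected plane graph has a hole-free representation by convex polygons with at most six sides on the $(n-1)\times(n-1)$ grid. It can be found in linear time, and for every $n\ge4$ neither dimension can be reduced. We also show that for each $k\in\{3,4,5\}$ it is NP-complete to decide whether a planar graph can be represented by touching polygons with at most $k$ sides. This answers a question of the same authors.

**Keywords:** Planar graphs · Contact graphs · Graph drawing · Polygonal drawings · NP-completeness

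## 1 Introduction

A planar graph can be displayed as a map, with a polygon for each vertex and a shared piece of boundary for each edge. Such a map is easiest to read when its regions are convex, have few sides, and fit together without holes on a small grid.

Duncan, Gansner, Hu, Kaufmann and Kobourov [10] proved that convex hexagons on an $O(n)\times O(n)$ grid always suffice, and that pentagons do not. Their theorem leads to further questions. Can holes be avoided for graphs other than triangulations? How small can the grid be? Six sides are needed in the worst case, but can we tell when a particular graph needs fewer?

### 1.1 Our Contribution

Our first result extends the tilings of [10] from triangulations to all 3-connected graphs, and determines the grid size exactly.

**Theorem 1.** *For any 3-connected plane graph on $n$ vertices, we can construct in linear time a touching hexagons representation that has convex regions, is a tiling, and lies on the $(n-1)\times(n-1)$ grid. For every $n\ge4$ there is a plane triangulation on $n$ vertices for which every grid representation by convex polygons has width and height at least $n-1$, even if holes and any number of sides are allowed.*

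The bound in [10] is $n\times n$ for triangulations. Other graphs receive a dummy vertex in each face, which leaves holes and, for a quadrangulation, nearly doubles both dimensions. Our upper bound is a short deduction from Felsner's convex drawing algorithm [11]. The same argument shows that hexagons suffice for every graph that has any tiling of a triangle by convex polygons (Corollary 1).

Our second and main result settles the recognition problem posed in [10].

**Theorem 2.** *For each $k\in\{3,4,5\}$, it is NP-complete to decide whether a planar graph has a touching $k$-gons representation. Moreover, it is NP-hard to distinguish the graphs that can be represented by convex $k$-gons from those that cannot be represented by $k$-gons of any shape.*

Thus, unless P = NP, six is the smallest number of sides for which the representable graphs can be recognized in polynomial time. Section 2 contains the lower bounds, Section 3 the tiling algorithm, and Section 4 the proof of Theorem 2.

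### 1.2 Related Work

Hexagonal representations can also be derived from work of Thomassen [18] and Kant [14]. For fewer sides, the known results concern special classes. Gansner *et al.* [12] represent outerplanar graphs and subgraphs of grids by triangles, and give necessary conditions. Kobourov *et al.* [15] treat 3-connected cubic graphs. Graphs representable by axis-aligned rectangles can be recognized in linear time [7]. Polygons of prescribed area are studied by Alam *et al.* [2, 3].

Aerts and Felsner [1] characterize the plane graphs that can be drawn with all faces triangular, and Chang and Yen [8] give a related characterization for tilings by convex polygons. Neither is known to yield a polynomial-time test. Recognition is NP-complete for contact graphs of segments [13], but we know of no earlier hardness result for touching $k$-gons.

Our counting argument refines the observation of [10] that every contact ends at a corner. Its three extra corners play the same role as the three convex corners required in [1]. Our reduction exploits the choice of faces in which certain vertices are embedded, an idea reminiscent of the face cover problem [5].

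### 1.3 Preliminaries

***Representations.*** All graphs are simple and connected. A *$k$-gon* is a simple polygon with at most $k$ corners. At its other boundary points it is *flat*. A *touching $k$-gons representation* of $G$ assigns interior-disjoint $k$-gons to the vertices, so that two polygons share a segment of positive length exactly when their vertices are adjacent. We use the same name for a vertex and its polygon.

A maximal shared segment is a *contact*, and a component of the complement of all the polygons is a *hole*. The representation is a *tiling* if the union of its polygons is convex. It lies on the $W\times H$ grid if all corners belong to $\{0,\dots,W\}\times\{0,\dots,H\}$.

***Induced Embedding.*** Choose one contact for each edge; for convex polygons there is only one. Join a point inside each polygon to the midpoints of its chosen contacts by disjoint curves. This gives the *induced embedding* of $G$. A representation of a *plane* graph must induce the given embedding, including its outer face. In Theorem 2 no embedding is prescribed.

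## 2 Lower Bounds

### 2.1 Counting Corners

For a vertex set $S$ in an embedded graph, let $e(S)$ be the number of edges with both ends in $S$. Let $f(S)$ be the number of faces bounded by a cycle with all its vertices in $S$.

**Lemma 1.** *In the embedding induced by a touching $k$-gons representation, every nonempty vertex set $S$ satisfies*
$$k|S|-2e(S)+f(S)\ge 3 .$$

*Proof.* For a point $p$, let $m_p$ be the number of polygons of $S$ with $p$ on their boundary, and let $c_p$ be the number with a corner at $p$. Let $e_p$ be the number of chosen contacts between polygons of $S$ that end at $p$. Then $\sum_p c_p\le k|S|$ and $\sum_p e_p=2e(S)$.

Suppose that $e_p>0$. Each of the $m_p$ polygons occupies a sector around $p$. At most one is flat, since two flat polygons would fill a neighborhood of $p$ and no contact would end there. Hence $c_p\ge m_p-1$. Each contact ending at $p$ separates two consecutive sectors, so $e_p\le m_p$. Call $p$ *closed* if $e_p=m_p>0$. We have shown that $c_p\ge e_p-1$ at closed points and $c_p\ge e_p$ at all other points.

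The polygons at a closed point surround it. There are at least three of them, because each edge has only one chosen contact, and they form a cycle of $G$. The two contacts of each polygon at $p$ are consecutive along its boundary, so this cycle bounds a face. The two ends of a contact correspond to the two sides of its edge, so different closed points give different faces. There are therefore at most $f(S)$ closed points.

Finally, the convex hull of the polygons of $S$ has at least three vertices. Such a vertex $p$ is not closed and no polygon of $S$ is flat there, so $c_p=m_p\ge e_p+1$. Summing over all points proves the lemma. ∎

For example, take a triangulation on a set $S$ of ten vertices and add a vertex of degree three in each face. Since $5\cdot10-2\cdot24+0<3$, this 26-vertex graph cannot be represented by pentagons. The example in [10] has over 200 vertices.

### 2.2 Smaller Grids Are Not Enough

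Consider the plane triangulation formed by an edge $AB$ and a path $v_1,\dots,v_{n-2}$ whose vertices are all adjacent to $A$ and $B$, with outer face $A,B,v_{n-2}$. The cycle $A,B,v_i$ encloses $v_1,\dots,v_{i-1}$.

**Lemma 2.** *For $n\ge4$, every grid representation of this plane graph by convex polygons has width and height at least $n-1$.*

*Proof.* By symmetry it suffices to consider the width. Choose points $c$, $a_i$ and $b_i$ in the relative interiors of the contacts $AB$, $Av_i$ and $Bv_i$. Let $T_i$ be the triangle with corners $c,a_i,b_i$. By convexity its three sides lie in $A$, $v_i$ and $B$, and the drawing of the cycle $A,B,v_i$ can be deformed onto them within these polygons. Hence $T_i$ contains the polygons $v_1,\dots,v_{i-1}$.

Let $M_i$ be the largest $x$-coordinate in $v_i$, which is an integer. After a reflection we may assume $M_1>x(c)$. We show by induction that $M_i>M_{i-1}$ for $i\ge2$.

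Since $v_{i-1}\subseteq T_i$ and $M_{i-1}>x(c)$, one of $a_i,b_i$, say $a_i$, has $x$-coordinate at least $M_{i-1}$. If $M_i\le M_{i-1}$, then $a_i$ is a rightmost point of $v_i$. The contact through $a_i$ is then vertical, and the convex polygon $A$ lies to its right. This contradicts $c\in A$. Therefore $M_{n-2}\ge M_1+n-3$.

The polygon $v_1$ has width at least one, so a leftmost corner of $T_2$ has $x$-coordinate at most $M_1-1$. That point is interior to the union of two polygons. One of them extends farther left, and hence has a corner with $x\le M_1-2$. The total width is at least $n-1$. ∎

## 3 Touching Hexagons Tilings

### 3.1 Algorithm Overview

We draw a modified dual graph and use its faces as regions. A plane graph with three marked vertices on its outer face is *internally 3-connected* if adding a vertex adjacent to these three makes it 3-connected.

We use the following result of Felsner [11]; see [6, 16] for the internally 3-connected case. Its last assertion is the Enclosing Triangle Property of Bárány and Rote [4, Section 2].

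**Lemma 3 ([11, 6, 16]).** *An internally 3-connected plane graph with $m$ inner faces has a straight-line plane drawing, computable in linear time, with the following properties. Vertices are placed at nonnegative integer points $(x_1,x_2,x_3)$ with $x_1+x_2+x_3=m$. The outer boundary is the whole triangle of this simplex, with the marked vertices as corners. Every inner face $F$ is convex. If $\mu_i$ is the maximum of $x_i$ on $F$, then every vertex of $F$ satisfies $x_i=\mu_i$ for some $i$.*

A line contains at most two corners of a convex polygon. Every face in this drawing therefore has at most six corners.

### 3.2 Region Creation and Compaction

*Proof of Theorem 1.* Let $G$ be a 3-connected plane graph. In its dual, replace the vertex of the outer face by a cycle, and take this cycle as the outer face. This is the truncation of a vertex of a polytope, so the result is 3-connected. Subdivide three outer edges and mark the three new vertices.

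The resulting graph $H$ is internally 3-connected. Its $n$ inner faces correspond to the vertices of $G$, and two of them share an edge exactly when the vertices are adjacent. The marked vertices lie on three different inner faces. By Lemma 3, we obtain a tiling of a triangle of side $n$ by convex hexagons that represents $G$.

We now save one row and one column. Let $F$ be the face containing the corner $(n,0,0)$. This corner has degree two, so by convexity $F$ contains the unit triangle $\tau=\{x_1\ge n-1\}$. The face $F$ has more than three vertices, while $\tau$ contains only three grid points. Hence $F\ne\tau$, and removing $\tau$ from $F$ destroys no contact. The corners of what remains lie on the three lines $x_1=n-1$, $x_2=\mu_2$ and $x_3=\mu_3$, so there are still at most six.

Do the same at $(0,n,0)$ and project to the coordinates $(x_1,x_2)$. We obtain a tiling of a convex pentagon on the $(n-1)\times(n-1)$ grid. All steps take linear time, and Lemma 2 gives the lower bound. ∎

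Unlike the drawings of [10], these tilings may use more than three slopes. This is unavoidable, since an inner face of length $d$ becomes a point where $d$ contacts meet.

**Corollary 1.** *If a graph on $n$ vertices is represented by any tiling of a triangle by convex polygons, then it is represented by a tiling of a triangle by convex hexagons on the $n\times n$ grid.*

*Proof.* Let $H$ be the plane graph formed by the boundaries of the tiles, with their corners as vertices, and mark the corners of the triangle. Its faces are bounded by cycles, so it is 2-connected.

Suppose two vertices $p,q$ separate a nonempty set $X$ from all the marked vertices. An unmarked vertex has no angle larger than $\pi$, so no vertex of $X$ is extreme in the convex hull of $X\cup\{p,q\}$. Thus $X$ and all its neighbors lie on the segment $pq$. This is impossible, as unmarked vertices have degree at least three. So $H$ is internally 3-connected, and Lemma 3 applies. ∎

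## 4 Fewer Than Six Sides

### 4.1 Reduction Overview

Fix $k\in\{3,4,5\}$. We build a *frame* of polygons that has almost no corners to spare in the sense of Lemma 1. Into its holes we insert *gadgets*, each of which is one corner short. A gadget can recover that corner by shrinking one of a few designated faces to a point, so it acts as a clause. Vertices of degree two prevent conflicting faces from being shrunk together.

We first lay out the formula. Consider the box $[0,N]^2$. At each interior grid point $(i,j)$, center a segment of length two, called a *bar*, which is vertical if $i+j$ is even and horizontal otherwise. Each end of a bar is the center of a perpendicular bar or lies on the boundary of the box. A *cell* is a unit grid square with all four corners interior to the box. Its sides are halves of four different bars, and one of these bars ends at each of its corners.

Regard each bar $X$ as a Boolean variable whose value is one of its two ends. The literal "$X=e$" is *offered* to the cells that flank the half of $X$ ending at $e$. A *woven formula* assigns to some of the cells a clause consisting of two or three of the four literals offered to that cell.

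**Lemma 4.** *Satisfiability of woven formulas is NP-hard, with $N$ given in unary.*

*Proof.* Planar satisfiability is NP-complete when each clause has two or three literals and each variable occurs three times, twice with one sign and once with the other [9]. Take an orthogonal grid drawing of the incidence graph of polynomial size [19], and magnify it by a large constant.

Represent each clause by a cell. Represent each variable by a bar $X$ and three cells around its center: two that are offered the repeated literal and one that is offered the other literal. Represent each incidence by a path of side-adjacent cells from the appropriate one of these three cells to the clause cell. The two cells of the repeated literal are interchangeable, so either cyclic order of the three paths can be matched. By local rerouting, we keep the paths disjoint except at clause cells and ensure that no $2\times2$ block of cells is used entirely.

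If two cells share a side, exactly one end of that side is the center of a bar perpendicular to it. This bar, their *link*, offers them opposite literals. Since no block is used entirely, different steps of the paths have different links, and none of these links is one of the bars $X$.

Give each clause cell the literals of its links. Give every other cell of a path two literals: that of its next link, and that of its previous link or, for the first cell, of $X$.

If a link's literal is true in the later cell, it is false in the earlier cell, so the other literal of the earlier cell is true. Following the path backwards, the literal of $X$ at its start is true. A satisfying assignment of the woven formula thus satisfies the original one.

Conversely, given a satisfying assignment of the original formula, set each link so that its literal in the later cell has the same truth value as the literal of $X$ at the start of the path. This satisfies all cells. ∎

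From now on, $\Phi$ is a woven formula consisting of **two copies** of a given woven formula, placed so that they use disjoint sets of bars.

### 4.2 The Frame

Surround the box by the triangle with corners $(0,0)$, $(N+1,0)$, $(0,-1)$ and its three rotations by quarter turns about the center of the box. These four triangles touch in a 4-cycle.

Fix a small $\varepsilon>0$. Each end of a bar has a *supporting line*. If the end is on the boundary of the box, this is the side of the box. Otherwise it is the line parallel to the bar met at that end, at distance $\varepsilon$ from it, on the side from which our bar arrives.

For each bar use affine coordinates $(\xi,\eta)$ in which the bar lies on $\xi=0$, the unit of $\xi$ has length $\varepsilon$, and the supporting lines are $\eta=0$ and $\eta=1$. Given parameters $\alpha,\beta\in\{0,\frac12\}$, replace the bar by the triangles
$$a:\ (\alpha,0),\ (1,0),\ (1,\tfrac34),\qquad\quad a':\ (\beta,1),\ (\tfrac{4-\alpha}{3},1),\ (\tfrac{8+\alpha}{9},\tfrac23)$$
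and their mirror images $b,b'$ in $\xi=0$. We call the last listed corner of each triangle its *tip*.

The last two corners of $a'$ lie on the line through $(\alpha,0)$ and $(1,\frac34)$. So $a$ touches $a'$ along the segment between their tips, and likewise $b$ touches $b'$. The sides $\xi=\pm1$ of $a$ and $b$ pass the center of the bar along the supporting lines of the bars that end there. Consequently each of the four triangles *stands* on one other triangle, and we call that contact its *base*.

Between the four triangles lies a convex hole, the *slot* of the bar, with corners $(\pm\alpha,0)$, $(\pm\frac{8+\alpha}9,\frac23)$ and $(\pm\beta,1)$. It has a *gap* at each end. A gap is *shut* if its parameter is $0$ and *open* otherwise.

The other bounded holes are slight deformations of the rectangles into which the bars cut the box, and we continue to call those coming from cells by that name. They are convex, since their only additional corners are tips, where the angle of the hole is less than $\pi$.

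The plane graph of this *frame* does not depend on the parameters. Its faces are bounded by cycles, as we see by opening all gaps. Each bar contributes four vertices and six edges, and the surrounding triangles contribute four of each. Hence
$$3\cdot(\text{frame vertices})-2\cdot(\text{frame edges})=4. \tag{1}$$

A *wedge* of a polygon $v$ is a corner of a hole at which a contact $vw$ ends, $v$ has a corner, and $w$ is flat. We reserve one wedge for each frame triangle: the tip for the triangles of a bar, and a corner of the box for the four surrounding triangles.

### 4.3 Gadgets

Let $v$ be a triangle of the bar $X$, standing on $u$ at the end $e$. Its base has one end in the slot and one in a neighboring hole. If that hole is a cell whose clause contains "$X=e$", we call the pair $u,v$ an *outer port* of the cell. The two triangles of $X$ that stand at $e$ form an *inner port* of the slot.

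We place a gadget in every slot and in every cell that has a clause. Each gadget has four *terminals*, in cyclic order around its hole.

- In a slot, the terminals are the two inner ports and, between them, the triangles $a$ and $b$.
- In a cell, there is one terminal per corner. It is the outer port at that corner if there is one, and otherwise the triangle whose base ends there.

Terminals that are not ports are *anchors*. Every gadget has at least one anchor.

The gadget has a central vertex $c$ adjacent to four vertices $z_1,\dots,z_4$. If terminal $j$ is an anchor, we join $z_j$ to it. If it is a port $p,q$, we add a path $p,x_j,y_j,q$ with two new vertices and join $z_j$ to $y_j$. The path cuts off a *port face*. This is a 4-cycle for an outer port, and a 5-cycle through the supporting triangle for an inner port.

A gadget with $d$ ports adds $5+2d$ vertices and $8+3d$ edges, so
$$3\cdot(\text{gadget vertices})-2\cdot(\text{gadget edges})=-1. \tag{2}$$

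**Lemma 5.** *Choose one port of a gadget to be active. In a slot, assume that the gap of the active port is shut and the other gap is open. Then the gadget can be represented by triangles in its hole so that the active port face shrinks to a point, and every other face is a convex hole with a side on each of its triangles. Moreover, each triangle of the gadget has a wedge outside the port faces whose contact and face do not depend on the choice of the active port.*

*Proof.* We proceed in three steps, making all new triangles sufficiently thin or small.

*Inactive ports.* For an inactive port $p,q$, choose points $A$ on $p$ and $B$ on $q$ near the port. Let $x_j$ have a corner at $A$, a short side along $p$, and its third corner on $AB$. Let $y_j$ have a corner at $B$, a short side along $q$, and its third corner on $AB$. Put the two triangles on opposite sides of $AB$, and make them long enough to touch along it. They split the hole into two convex holes, each with sides on both triangles. One is the port face, and we continue in the other.

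*The center.* For each of the three terminals other than the active port, choose a point $A_j$ inside the side of the hole that belongs to the anchor or to $y_j$. These points lie on different sides of a convex polygon, so they span a triangle. Choose $O$ inside it, and turn each ray $A_jO$ slightly clockwise about $A_j$. The three rays now run along the sides of a small triangle around $O$, all in the same cyclic direction. This triangle is $c$.

Let $z_j$ have a corner at $A_j$, a short side on the boundary of the hole, and its third corner at the midpoint of the side of $c$ on the ray from $A_j$. Place it on the side of that ray away from $c$. Then $z_j$ covers the first half of a side of $c$. Three convex holes remain, each bounded in part by the second half of a side of $c$.

*The active port.* The triangles $p,q$ of the active port meet at a corner $P$ of one of these three holes. Choose $B$ inside the side of that hole on $c$. Define:

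- $y_j$ by $P$, a nearby point of $q$, and the point two thirds of the way from $P$ to $B$;
- $x_j$ by $P$, a nearby point of $p$, and the point one quarter of the way from $P$ to $B$;
- $z_j$ by $B$, a nearby point of the side of $c$ on the same side of $PB$ as $x_j$, and the midpoint of $PB$.

Then $y_j$ touches both $x_j$ and $z_j$, the port face has shrunk to $P$, and two convex holes remain.

It remains to name the wedges. For $x_j$ and $y_j$, take the ends of their contacts with $p$ and $q$ away from the port. For $z_j$ at a port, take the end of the contact $z_jy_j$ in the face that contains $x_j$. For $z_j$ at an anchor, take a fixed end of its contact with the anchor. For $c$, fix an anchor $j$ and take the corner at which the ray from $A_j$ first reaches $c$. Anchors are never active and the rays are always turned clockwise, so this wedge too has a fixed contact and face. ∎

### 4.4 From Triangles to Quadrilaterals and Pentagons

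For $k>3$ we must use up the $k-3$ extra corners of each frame or gadget triangle $v$. Consider its reserved wedge, on a contact $vw$. Place a thin quadrilateral $t$ across the wedge, close to its apex and touching $v$ and $w$. It cuts off a triangular hole, one of whose corners is a wedge of $v$ while the other two are wedges of $t$.

Suppose a corner $P$ of a triangular hole is a wedge of a polygon $p$. To *trim* $p$ there, fill the hole with a new convex $k$-gon, obtained from the hole by cutting small triangles off $k-3$ of its other two corners. Then cut a small triangle off $p$ at $P$.

Trimming adds one vertex and three edges, and gives $p$ one more corner. Every cut leaves a triangular hole, and the hole cut from $p$ again has a wedge of $p$.

- For $k=4$, trim $v$ once. One new triangular face, at the uncut corner, is shrunk to a point. Call it a *shut triangle*.
- For $k=5$, trim $v$, and then trim $v$ again in the hole cut from it. Also trim $t$ in one of the two holes cut from the first filling polygon. There is no shut triangle.

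All polygons remain convex $k$-gons. We call the vertices added for $v$ its *padding*; for $k=3$ the padding is empty. For $k=4$ it has 2 vertices and 5 edges, and for $k=5$ it has 4 vertices and 11 edges. In every case,
$$(k-3)+k\cdot(\text{padding vertices})-2\cdot(\text{padding edges})+(\text{shut triangles})=0. \tag{3}$$

Let $G_0$ be the plane graph formed by the frame, the gadgets and the paddings. By Lemma 5 it does not depend on the active ports. It is 2-connected, since it arises from the frame by adding paths between distinct vertices. Call its port faces and shut triangles *special*.

### 4.5 Controlling the Embedding

In each face of $G_0$ that is not special, including the outer face, add a *spider*: a new vertex joined to each vertex of the face by a path with $L$ inner vertices. Here $L$ is a sufficiently large absolute constant. Call the result $G_1$.

For every outer port $u,v$, add a *marker*, a vertex adjacent only to $u$ and $v$. This gives the planar graph $G$, whose size is polynomial in $N$. Observe that the edge $uv$ separates the face of this outer port from the face of the inner port at the same end of the same bar.

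**Lemma 6.** *In any plane embedding of $G$, a face whose vertices all belong to $G_0$ is special. For each outer port $u,v$, the two port faces at the edge $uv$ are not both faces of this embedding.*

*Proof.* Replace the paths of the spiders in $G_1$ by single edges. We obtain a 2-connected plane graph whose faces are triangles and port faces, all bounded by induced cycles. We check that any two faces meet in at most a vertex or an edge.

This is immediate when one face is a triangle. Two port faces share only frame vertices. The frame vertices of an outer port face are the two ends of an edge. Two inner port faces could share two vertices only if each of two bars stood on the other, which does not happen.

A 2-connected plane graph with this property is 3-connected [17]. By Whitney's theorem, all embeddings of $G_1$ have the same face boundaries. Now take an embedding of $G$. A face that contains no marker is a face of $G_1$, and if it also contains no spider vertex, it is special. The marker of $u,v$ lies in a face of $G_1$ containing both $u$ and $v$. Only the two faces at the edge $uv$ qualify, so the marker subdivides one of them. ∎

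### 4.6 Correctness

**Lemma 7.** *If $\Phi$ is satisfiable, then $G$ has a representation by convex $k$-gons.*

*Proof.* Take a satisfying assignment. For each bar, open the gap at the end that is its value. Shut the other gap and make its inner port active. In each cell with a clause, make the port of one true literal active. Lemma 5 and Section 4.4 give a representation of $G_0$ by convex $k$-gons.

Consider the marker of a port $u,v$ for the literal "$X=e$". If the literal is true, the inner port at $e$ is inactive. If it is false, the outer port is inactive. In either case one end of the contact $uv$ is a corner of a hole, and we fill that corner with a small triangle for the marker.

Every face that is not special is a convex hole or the exterior of a square, and it has a side on each of its polygons. Put a small triangle in it. Connect this triangle to each of those sides by disjoint thin strips. The strips can be straight in a convex hole, and need only a constant number of bends in the exterior. Cutting each strip into a row of $L$ triangles represents the spider. ∎

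**Lemma 8.** *If $G$ has a touching $k$-gons representation, then $\Phi$ is satisfiable.*

*Proof.* Consider the induced embedding of $G$. Call a port *clear* if its port face is a face of this embedding. We claim that at most one gadget has no clear port.

Suppose that two gadgets have none. Let $S$ consist of the frame, these two gadgets, and the paddings of all their vertices. By Lemma 6, every face counted by $f(S)$ is special. It is not a port face, because the port faces of the two gadgets are not clear and all other port faces have vertices outside $S$. It is therefore a shut triangle of one of the paddings in $S$. Equations (1), (2) and (3) now give
$$k|S|-2e(S)+f(S)\le 4-1-1=2,$$
contradicting Lemma 1. This proves the claim.

Hence, in one of the two copies in $\Phi$, every clause has a clear outer port and every bar has a clear inner port. For each bar of this copy, choose a clear inner port and let the value of the bar be the *other* end.

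Suppose the outer port of a literal "$X=e$" is clear. By Lemma 6 the inner port of $X$ at $e$ is not clear, so the value of $X$ is $e$. Thus every clause of this copy is satisfied, and the same assignment serves for the other copy. ∎

*Proof of Theorem 2.* Lemmas 4, 7 and 8 prove both hardness statements.

For membership in NP, we use a theorem of Aerts and Felsner [1]. Regard a tiling of a triangle by triangles as a plane graph on the corners of the tiles, and fix its three outer corners. Require each vertex that lies inside a side of a tile to be the midpoint of its two neighbors on that side. Require every other inner vertex to be the barycenter of its neighbors. Their theorem says that this linear system has a unique solution, and that the solution is again a tiling by triangles with the same plane graph.

Given a touching $k$-gons representation, enclose it in a large triangle. Triangulate each polygon by diagonals between its own corners, and triangulate the remaining area without new vertices. Now redraw this tiling by the theorem above. The polygons remain simple, keep their adjacencies, and acquire no new corners. The linear system has $O(n)$ unknowns and small integer coefficients, so its solution has rational coordinates of polynomial size. This representation is a certificate that can be checked in polynomial time. ∎

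## 5 Conclusion and Future Work

We showed that all 3-connected plane graphs can be tiled by convex hexagons, and that $(n-1)\times(n-1)$ is the optimal grid for doing so. We also showed that recognizing touching triangles, quadrilaterals and pentagons graphs is NP-complete.

Several questions remain. Our reduction uses holes and the freedom to choose an embedding. It does not settle recognition for 3-connected graphs or for tilings, which includes the open problem of Aerts and Felsner [1]. The lower bound in Theorem 1 uses the prescribed outer face. What is the optimal grid when the outer face may be chosen, or when the graph is not 3-connected?
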